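\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}

\title{The Horizon Entropy Sum of (anti-)de Sitter Black Holes at Every Order in the Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the sum of the entropies of all horizons, real and
virtual, of static black holes in generalized quasi-topological gravity.
These theories exist at every order $N$ in the curvature, and their
metrics are in general not known in closed form. We show from the first
law that the mass can enter the sum only through limits of zero
temperature and infinite entropy. In four dimensions the sum is then
independent of the mass for all couplings when $\Lambda\neq0$, and
depends on it only through $4\pi GM^2$ when $\Lambda=0$. For
non-degenerate vacua we find the sum exactly. It contains a term
$2\pi(N-2)^2Q^2/N$, so the charge independence known from Einstein
gravity fails at every order $N\geq3$. In even dimensions $D\geq6$, mass
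independence holds for all theories with $N\leq D/2$ and for generic
theories of any order, and we give a counterexample with $N=D/2+1$.
Charge independence holds generically for $N<3D/4-1$. We also prove a
formula conjectured by Zhao and L\"u for Gauss-Bonnet gravity.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
A microscopic theory of black holes has to account for any exact relation
among their horizon entropies. The best known one is the mass independence
of the entropy product \cite{CGP}, which fails for Schwarzschild-de Sitter
\cite{Visser} and in general with higher curvature terms \cite{Castro}.
Wang, Xu and Meng \cite{WXM} proposed the entropy sum as a more robust
quantity. In their four dimensional (A)dS examples, the sum over all
horizons, including the virtual ones, does not depend on $M$, $Q$ or $J$.
In Einstein gravity it equals $6\pi/G\Lambda$. They left open how the sum
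is tied to the background, and why the mass reappears in flat space.

The relation was extended to higher dimensions in \cite{XWM}. Du and Tian
\cite{DT} proved it for static black holes in Lovelock and $f(R)$ gravity
and for Kerr-(A)dS in all dimensions, and asked about more general
theories. Zhang and Gao \cite{ZG} used the first law to give criteria for
mass independence when the metric function is a Laurent polynomial.
Following an observation of Hristov \cite{Hristov}, Zhao and L\"u \cite{ZL}
wrote the sums of entropies and Euclidean actions as residues at infinity.
These works start from an explicit equation for the horizon radius. In four
dimensions their higher curvature examples are special ones, such as
$f(R)$ and Weyl gravity, in which Schwarzschild-(A)dS remains a solution.

Here we treat the whole class of generalized quasi-topological (GQT)
gravities \cite{HKM,BCH,BCHLM,MM}. It contains Lovelock gravity and
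Einsteinian cubic gravity \cite{ECG}, and any effective action built from
the Riemann tensor can be mapped into it order by order \cite{BCMM}. Our
main result concerns spherical black holes in the general four dimensional
theory of order $N\geq3$ with a Maxwell field. If the vacua of the theory
are non-degenerate, then
\begin{equation}\label{main}
\sum_iS_i=S_*+\frac{2\pi(N-2)^2}{N}\,Q^2+
\begin{cases}
6\pi/G\Lambda, & \Lambda\neq0,\\
4\pi GM^2-2\pi Q^2, & \Lambda=0.
\end{cases}
\end{equation}
The constant $S_*$, given in (\ref{Sstar}), is fixed by the higher
curvature couplings and the number of horizons. Thus the dependence on $M$
and $\Lambda$ is exactly that of Einstein gravity, while a new charge term
appears that depends on the theory only through $N$.

Section 2 shows what the first law implies for the sum and defines the
horizons of GQT black holes. Section 3 derives (\ref{main}), and Section 4
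treats higher dimensions. We close with a discussion and two appendices.

\section{Entropy sum and the first law}
In this section we regard the entropy as an algebraic function of the mass.
We find that only very special points of this function can make the sum
depend on the mass.

\subsection{Warm-up: Kerr-Newman-(A)dS black holes}
With $G=1$ and $\Lambda=-3/L^2$, the mass formula of \cite{CCK} reads
\begin{equation}
M^2=\frac{S}{4\pi}+\frac{\pi(4J^2+Q^4)}{4S}+\frac{Q^2}{2}+\frac{J^2}{L^2}
+\frac{S}{2\pi L^2}\Big(Q^2+\frac S\pi+\frac{S^2}{2\pi^2L^2}\Big).
\end{equation}
Its four roots in $S$ are the horizon entropies, and they add up to
$6\pi/\Lambda$. They diverge only as $M\to\infty$, and then only like
$M^{2/3}$, so their sum could not have been a non-constant polynomial in
$M$. For $\Lambda=0$ one root grows like $M^2$, at vanishing temperature,
and the sum is $4\pi M^2-2\pi Q^2$. This reasoning does not use the metric.

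\subsection{The general rule}\label{sec:rule}
Let $X$ be a compact Riemann surface, possibly disconnected. Let $m$ and $s$
be meromorphic functions on $X$, with $m$ non-constant on each component.
They will be the mass and the entropy. Define
\begin{equation}
\Sigma(m_0)=\sum_{m(p)=m_0}e_p\,s(p),
\end{equation}
where $e_p$ is the local degree of $m$ at $p$. This is the classical trace
of an algebraic function. It is single valued, and it is holomorphic away
from the values of $m$ at the poles of $s$.

Near a pole $p$ of $s$, choose a coordinate $t$ with $m-m(p)=t^{e_p}$, or
$m=t^{-e_p}$ if $m(p)=\infty$. Then $s$ is a series in fractional powers of
$m-m(p)$ or of $m$. Summing over the $e_p$ branches removes the non-integer
powers. Let $[s]_p$ be the sum of the terms with integer powers that diverge
at $p$. Liouville's theorem gives
\begin{equation}\label{trace}
\Sigma(m)=C+\sum_{\text{poles $p$ of $s$}}e_p\,[s]_p(m),
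\end{equation}
with $C$ constant.

Now suppose that $X$ has an involution with $m\to-m$ and $s\to s$, and that
a first law $dm=-y\,ds$ holds with $y$ meromorphic. Call a pole of $s$
\emph{mild} if $m\to\infty$ and $s/m^2\to0$ there. Each mild pole contributes
a multiple of $m$ to (\ref{trace}). The involution permutes the mild poles,
so their total contribution is even in $m$ and therefore zero.

Call a pole \emph{cold} if $y\to0$ there. At a pole that is not cold, the
first law shows that $m$ has a pole of at least the same order as $s$, so
the pole is mild. We conclude:
\begin{quote}
\emph{Only cold poles that are not mild contribute to (\ref{trace}). If
there are none, the entropy sum is independent of the mass.}
\end{quote}

\subsection{Horizons in generalized quasi-topological gravity}\label{sec:gqt}
We consider the action
\begin{equation}
\frac1{16\pi G}\int d^Dx\sqrt{-g}\,\big(\mathcal L-GF_{\mu\nu}F^{\mu\nu}\big),
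\qquad \mathcal L=R-2\Lambda+\dots,
\end{equation}
where $\mathcal L$ is a GQT Lagrangian of finite order $N$ in the curvature.
The static solutions have the form
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_k^2,\qquad k=\pm1 .
\end{equation}
We write $\Omega$ for the volume of $d\Omega_k^2$, and set
$\psi=(k-f)/r^2$ and $B=-f'/2r$.

We use the classification of \cite{BCHLM,MM}. On this ansatz
\begin{equation}
r^{D-2}\mathcal L=\frac{d}{dr}\big[r^{D-1}\tau(\psi,B)\big],\qquad
\tau=\sum_{i+j\leq N}\alpha_{ij}\,\psi^iB^j .
\end{equation}
For $D\geq5$, the polynomials that occur are exactly those with
$\tau_{BB}=0$ and $2\tau_\psi=(D-2)\tau_B$ on the line $B=\psi$.
Equivalently,
\begin{equation}\label{tauD}
\tau=a(\psi)+\frac2D\,a'(\psi)(B-\psi)+(B-\psi)^3\,U(\psi,B),
\end{equation}
with $a(x)=-2\Lambda/(D-1)+Dx+O(x^2)$ and $U$ otherwise arbitrary
polynomials. Quasi-topological theories, including Lovelock gravity, have
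$U=0$. For $D=4$ there is one density at each order, and
\begin{equation}\label{tau4}
\tau=2\phi(B)+(\psi-B)\phi'(B),\qquad
\phi(x)=-\frac\Lambda3+2x+\sum_{n=2}^Nc_nx^n ,
\end{equation}
where $c_2$ multiplies the Gauss-Bonnet term.

Put $\mathcal T(r,f,f')=r^{D-1}\tau+q^2r^{3-D}$. The integrated field
equation of \cite{BCHLM}, with the usual Maxwell term added, can be written
as
\begin{equation}\label{ode}
\mathcal T-f'\mathcal T_{f'}+fZ=m,\qquad
Z=\frac{d\mathcal T_{f'}}{dr}-\mathcal T_f ,
\end{equation}
where $m=16\pi GM/\Omega$ and $q^2=32\pi^2GQ^2/[(D-3)\Omega^2]$. The radial
derivative of (\ref{ode}) is $\mathcal T_r+fZ'=0$.

At a horizon, set $f=0$ and $y=-f'/2=-2\pi T$, so that $\psi=k/r^2$ and
$B=y/r$. In terms of $F(r,y)=\mathcal T(r,0,-2y)$, these two equations and
the Wald entropy become \cite{BCHLM}
\begin{equation}\label{hor}
F-yF_y=m,\qquad F_r=0,\qquad S=\frac{\Omega}{8G}\,s,\quad s=F_y .
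\end{equation}
\emph{The horizons of mass $M$ and charge $Q$ are the complex solutions
$(r,y)$ of (\ref{hor}) with $r\neq0$, counted with multiplicity.}

If $U=0$, the first equation is the usual equation for the horizon radius
and the second fixes the temperature. So this is the definition used in
\cite{WXM,DT}. In general (\ref{ode}) is a differential equation, and
different horizons may belong to different solutions of it with the same
$M$ and $Q$. Appendix~\ref{app:local} constructs these solutions locally.
The two black holes of equal mass and charge found in \cite{FR} both enter
the sum.

Let $X$ be the compact normalization of the curve $F_r=0$ in
$\mathbb C^*\times\mathbb C$. We repeat components according to their
multiplicity and discard those on which $m$ is constant. The finitely many
points added in compactifying are the \emph{ends}. Apart from finitely many
masses, the fibre of $m$ contains no end and
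$\sum_iS_i=\Omega\,\Sigma(m)/8G$. At the exceptional masses we define the
sum by its limit, when that exists. If $X$ is connected, the $S_i$ are the
analytic continuations in $M$ of the event horizon entropy.

The first law $dm=-y\,ds$ follows at once from (\ref{hor}). The map
$(r,y)\to(-r,-y)$ multiplies $F$ by $(-1)^{D-1}$. For odd $D$ it fixes $m$
and reverses $s$, so $\Sigma=0$. From now on $D$ is even, and this map is
the involution required in Section~\ref{sec:rule}.

Since $s$ is a polynomial in $r^{\pm1}$ and $y$, a cold pole has $r\to0$ or
$r\to\infty$. In the second case $\psi,B\to0$, and
\begin{equation}
r^{2-D}F_r=-2\Lambda+(D-2)\big[(D-3)\psi+2B\big]+\text{higher orders}.
\end{equation}
For $\Lambda\neq0$ there is no such end. For $\Lambda=0$ there is exactly
one, with local coordinate $1/r$, and on it $m\simeq(D-2)kr^{D-3}$ and
$s\simeq2r^{D-2}$. It is mild for $D\geq6$. For $D=4$, since $s$ is even in
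$m$, it contributes exactly $m^2/2$ to (\ref{trace}). It remains to examine
the ends at $(r,y)=(0,0)$.

\section{Entropy sum of four dimensional black holes}
In this section $D=4$, $N\geq3$ and $c_N\neq0$. We first determine the mass
dependence for arbitrary couplings, and then compute the constant $C$ for
neutral and for charged black holes.

\subsection{Mass dependence}
Define
\begin{equation}
h(x)=2\phi-x\phi'=-\frac{2\Lambda}{3}+2x+\sum_{n=3}^N(2-n)c_nx^n,\qquad
P=3h-xh' .
\end{equation}
The roots of $h$ give the vacua $f=k-xr^2$. Note that $h'=\phi'-x\phi''$
and that $h$ has no quadratic term. Inserting (\ref{tau4}) in (\ref{hor}),
with all polynomials evaluated at $B$, we get
\begin{equation}\label{4d}
P+\psi h'=q^2\psi^2,\qquad m=2r^3(q^2\psi^2-h),\qquad
s=k\Big(\phi''+\frac{h'}{\psi}\Big).
\end{equation}

Consider a cold pole with $r\to0$, so that $\psi\to\infty$. For $s$ to
diverge we need $B\to\infty$. Since $y^2=kB^2/\psi\to0$, we have
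$|\psi|\gg|B|^2$, and hence $P=o(\psi h')$. The first equation in (\ref{4d})
then has no solution if $q=0$. If $q\neq0$ it gives $\psi\simeq h'/q^2$.
In that case $s=O(B^{N-2})$, while $m^2\simeq4kq^4\psi$ grows like
$B^{N-1}$, so the pole is mild. Therefore, for all couplings and all
charges,
\begin{equation}\label{mass4}
\Sigma=C\quad(\Lambda\neq0),\qquad \Sigma=C+\frac{m^2}{2}\quad(\Lambda=0).
\end{equation}

To find $C$ we assume that the vacua are non-degenerate, meaning that $h$
has simple roots. For a polynomial $g$ let
\begin{equation}
A[g]=\sum_{g(x)=0,\ x\neq0}\frac{\phi'(x)}{x},\qquad
\kappa[g]=\sum_{g(x)=0}\ \sum_{n=3}^Nnc_nx^{n-2},
\end{equation}
with roots counted with multiplicity. The sum of $1/x$ over the roots of $h$
is $3/\Lambda$. It vanishes for the roots of $h'$, and for the non-zero
roots of $h$ when $\Lambda=0$. Hence
\begin{equation}\label{A}
\begin{aligned}
A[h]&=\kappa[h]+
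\begin{cases}2c_2N+6/\Lambda,&\Lambda\neq0,\\ 2c_2(N-1),&\Lambda=0,\end{cases}\\
A[h']&=\kappa[h']+2c_2(N-1).
\end{aligned}
\end{equation}
Only power sums of order at most $N-2$ occur in $\kappa[h]$ and
$\kappa[h']$. By Newton's identities they depend only on $c_3,\dots,c_N$.

\subsection{Neutral black holes}
For $q=0$, equations (\ref{4d}) give $r^2=-kh'/P$ and
$s=k(\phi''-h'^2/P)$. For $m\neq0$ the horizons correspond one to one to the
roots $B$ of
\begin{equation}
4k\,h^2h'^3+m^2P^3=0,
\end{equation}
after a factor $B^2$ is removed when $\Lambda=0$. The sign of $r$ is fixed
by $m=-2r^3h$. There are $\mathcal N=5N-3$ horizons, or $5N-5$ when
$\Lambda=0$.

The degree of this equation does not drop at $m=0$. As $m\to0$, two roots
therefore tend to each non-zero root of $h$, and three to each root of
$h'$. In the first case $P=-Bh'\neq0$, and in the second $P=3h\neq0$. In
both cases $s\to k\phi'(B)/B$. Thus
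\begin{equation}\label{Cn}
C=k\big(2A[h]+3A[h']\big).
\end{equation}

\subsection{Charged black holes}
For $q\neq0$, every end is a pole of $m$. To see this, suppose first that
$B$ is bounded. Then $\psi\to0$ and $B$ tends to a root of $P$. There
$h\neq0$, so that $m\to\infty$, unless $B=\Lambda=0$, which is the end
treated in Section~\ref{sec:gqt}. Suppose next that $B\to\infty$. Then
either $\psi\simeq h'/q^2$ and $m^2$ grows like $B^{N-1}$, or
$\psi\simeq-P/h'=O(B)$ and $|m|$ grows at least like $|B|^{N-3/2}$.

So $C$ is the sum of $s$ over the solutions of (\ref{4d}) with $m=0$. Put
$W=2h-xh'$, which has no non-zero root in common with $hh'$. The equations
are $h=q^2\psi^2$ and $W+\psi h'=0$. They force $h'\neq0$, and reduce to
\begin{equation}
\psi=-\frac{W}{h'},\qquad \Pi(B)\equiv hh'^2-q^2W^2=0,\qquad
s=k\,u(B),\quad u=\phi''-\frac{h'^2}{W}.
\end{equation}
The polynomial $\Pi$ has degree $3N-2$. Each root gives two horizons, one
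for each sign of $r$. The only exception is the simple root $B=0$ present
for $\Lambda=0$, which has $\psi=0$ and must be omitted. Thus
$\mathcal N=6N-4$, or $6N-6$ when $\Lambda=0$.

We apply the residue theorem to
\begin{equation}
\omega=u\;d\log\Big(1-\frac{q^2W^2}{hh'^2}\Big).
\end{equation}
Its residues are as follows.
\begin{itemize}
\item The retained roots of $\Pi$ contribute $kC/2$.
\item At a non-zero root of $hh'$ we have $u=\phi'/B$. These roots
contribute $-A[h]-2A[h']$.
\item At a non-zero root of $W$ of order $\mu$, the factor $d\log$ vanishes
to order $2\mu-1\geq\mu$, so $\omega$ is regular.
\item If $\Lambda=0$, then near $B=0$ we have $u\simeq-2/B$ and
$W^2/hh'^2\simeq B/2$. The residue there is $q^2$.
\end{itemize}
At large $B$,
\begin{equation}
u\simeq-Nc_NB^{N-2},\qquad
\frac{W^2}{hh'^2}\simeq\frac{2-N}{N^2c_N}\,B^{2-N},\qquad
\omega\simeq\frac{(N-2)^2}{N}\,q^2\,\frac{dB}{B}.
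\end{equation}
The finite residues must add up to the last coefficient, so
\begin{equation}\label{Cq}
C=k\Big(2A[h]+4A[h']+\frac{2(N-2)^2}{N}\,q^2-2q^2\delta_{\Lambda,0}\Big).
\end{equation}

For a spherical horizon, $S=\pi s/2G$, $m=4GM$ and $q^2=2GQ^2$. Equations
(\ref{mass4}), (\ref{A}), (\ref{Cn}) and (\ref{Cq}) then give (\ref{main}),
with
\begin{equation}\label{Sstar}
S_*=\frac{\pi}{2G}\big(2c_2\,\mathcal N+2\kappa[h]+\nu\,\kappa[h']\big),
\qquad \nu=\begin{cases}3,&Q=0,\\ 4,&Q\neq0.\end{cases}
\end{equation}

\subsection{Cubic and quartic gravity}
Set $c_2=0$ and $\Lambda\neq0$. For Einsteinian cubic gravity the roots of
$h$ add up to zero, and so do those of $h'$. Both $\kappa$'s vanish, and
\begin{equation}\label{ecg}
\sum_iS_i=\frac{6\pi}{G\Lambda}+\frac{2\pi}{3}\,Q^2 .
\end{equation}
The cubic coupling has dropped out, although it enters each $S_i$. There
are twelve horizons for $Q=0$ and fourteen for $Q\neq0$. One cannot keep
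only those that survive in the Einstein limit, as
Appendix~\ref{app:pert} shows.

For $N=4$ we find $\kappa[h]=-c_3^2/2c_4$ and $\kappa[h']=-9c_3^2/16c_4$,
and the charge term is $2\pi Q^2$.

\section{Entropy sum in higher dimensions}
In this section $D\geq6$ is even and $d=(D-2)/2$. Mass independence holds
generically at every order, but it has exceptions. Charge independence
extends beyond the orders available in Lovelock gravity.

\subsection{Mass dependence and a counterexample}\label{sec:massD}
Here $F=r^{D-1}\tilde\tau$, with $\tilde\tau=\tau+q^2\psi^{D-2}$. For any
$\Lambda$, \emph{the sum is independent of the mass if either}
\begin{itemize}
\item[(a)] \emph{$N\leq D/2$, or}
\item[(b)] \emph{the part of $\tilde\tau$ of highest degree contains a pure
power of $\psi$.}
\end{itemize}
By Section~\ref{sec:gqt}, it suffices to exclude poles of $s$ at
$(r,y)=(0,0)$. In case (a), every term of
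\begin{equation}
s=\sum_{j\geq1}j\,\alpha_{ij}\,k^i\,r^{D-1-2i-j}\,y^{j-1}
\end{equation}
has $D-1-2i-j\geq D-1-2N+j\geq0$, so $s$ is bounded near the origin. In case
(b), let $\alpha\psi^\ell$ be the pure power. Then $r^{2\ell-D+2}F_r$ is a
polynomial in $r$ and $y$. Its value at the origin is
$(D-1-2\ell)\alpha k^\ell$, which is non-zero because $D$ is even. So the
curve has no end there.

Condition (b) is generic. For $Q=0$ it says that $\alpha_{N0}\neq0$, that
is, the top order density does not vanish on
$\mathbb R^{1,1}\times S^{D-2}$. For $Q\neq0$ and $N<D-2$ it is automatic.

The bound in (a) is sharp. Take $N=D/2+1$, $k=1$, $Q=0$ and $\Lambda\neq0$.
In (\ref{tauD}) choose $a$ of degree $D/2-1$ and $U=\lambda B\psi^{N-4}$
with $\lambda\neq0$. Define
\begin{equation}\label{hD}
h(x)=a-\frac2D\,xa'=\sum_nh_nx^n ,
\end{equation}
and let $\eta=h_{D/2-1}\neq0$. Then
\begin{equation}
F=r^{D-1}h(r^{-2})+\frac2D\,y\,r^{D-2}a'(r^{-2})
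+\frac{\lambda y}{r^2}\,(ry-1)^3 .
\end{equation}
The first term is $\eta r+O(r^3)$ and the second is $y\,O(r^2)$. The
polynomial $r^3F_r$ vanishes at the origin, where its $y$-derivative is
$2\lambda$. So there is exactly one end at the origin, and on it
\begin{equation}
y\simeq-\frac{\eta\,r^3}{2\lambda},\qquad m=\eta r+O(r^3),\qquad
s=-\frac{\lambda}{r^2}+O(r^2).
\end{equation}
There is no other cold pole, and (\ref{trace}) gives the exact result
\begin{equation}
\Sigma(m)=C-\frac{\lambda\eta^2}{m^2}.
\end{equation}
For $D=6$ this theory is Einstein-Gauss-Bonnet gravity with one quartic
term added.

\subsection{Charge dependence}\label{sec:chargeD}
Let $\Lambda\neq0$ and $3\leq N<3D/4-1$. Assume the generic conditions that
$\alpha_{0N}\neq0$ and that $\tau(0,B)$ has simple roots. Then \emph{the sum
takes one and the same value for all $M$ and all $Q\neq0$.} This covers the
generic cubic theory for $D\geq6$ and the generic quartic theory for
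$D\geq8$.

Since $N<D-2$, condition (b) holds, and we may evaluate the sum at $m=0$.
Define
\begin{equation}
H=\tau-B\tau_B,\qquad K=(2D-4)\tau-2\psi\tau_\psi-(D-2)B\tau_B .
\end{equation}
Both contain $B^N$ with a non-zero coefficient. They have no common zero
with $\psi=0$, because such a zero would have $\tau=B\tau_B=0$, which our
assumptions exclude. The horizon equations (\ref{hor}) are equivalent to
\begin{equation}\label{HK}
H+q^2\psi^{D-2}=m\,r^{1-D},\qquad K=(D-3)\,m\,r^{1-D}.
\end{equation}

We first check that no end of the curve has $m\to0$. At such an end the
right hand sides of (\ref{HK}) are $o(|\psi|^{(D-1)/2})$. If $\psi$ and $B$
are bounded, then $\psi\to0$ and we reach a common zero of $H$ and $K$. If
$\psi$ is bounded and $B\to\infty$, then $K$ diverges. If $\psi\to\infty$,
then $H$ grows like $\psi^{D-2}$. This forces $B/\psi\to\infty$, so $K$ also
grows like $\psi^{D-2}$. Each case is a contradiction.

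It follows that $\Sigma$ is $2k^d$ times the sum of $\sigma=\tau_B/\psi^d$
over the points of the curve $K=0$ at which $z=-H/\psi^{2d}$ equals $q^2$.
We apply (\ref{trace}) to this curve, with $z$ and $\sigma$ in place of $m$
and $s$. That formula did not use the first law or the involution. The poles
of $\sigma$ are of two kinds.
\begin{itemize}
\item At $\psi=0$ we have $H\neq0$, so $z\to\infty$ and
$\sigma=O(|z|^{1/2})$.
\item At infinity we have $B=O(\psi)$, since $K$ contains $B^N$. Then
$z=O(\psi^{N-D+2})\to0$ and $z\sigma=O(\psi^{2N+2-3D/2})\to0$.
\end{itemize}
In neither case does $\sigma$ contain a divergent integer power of $z$. So
$\Sigma$ does not depend on $q$.

\subsection{Quasi-topological and Gauss-Bonnet black holes}
Let $U=0$ and $\Lambda\neq0$. We omit the term of order $D/2$ in $a$, which
only adds a constant to each entropy. With $h$ as in (\ref{hD}),
\begin{equation}
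m=r^{D-1}\big[h(\psi)+q^2\psi^{D-2}\big],\qquad
s=2k^d\sum_n\frac{n\,h_n}{D-2n}\,\psi^{n-D/2}.
\end{equation}
For $Q=0$ condition (b) holds, so we may let $m\to0$. The horizons tend to
$r=\pm\sqrt{k/x}$ with $h(x)=0$. If $N<D/2$, the remaining ones tend to
$r=0$, where $s=0$. Hence
\begin{equation}\label{vac}
\sum_iS_i=2\sum_{h(x)=0}S_{\rm vac}(x),
\end{equation}
where $S_{\rm vac}(x)$ is the Wald entropy of the horizon of the vacuum
$f=k-xr^2$. For Einstein gravity, which has a single vacuum, this was noted
in \cite{ZL}.

For $Q\neq0$ and $N<D-2$, the same limit gives $2\sum s$ over the roots of
$h+q^2\psi^{D-2}$. The negative power sums that occur do not involve $q$.
By Newton's identities, the $j$-th positive power sum vanishes for
$j<D-2-N$, and in general equals $-jh_{D-2-j}/q^2+O(q^{-4})$. Thus $\Sigma$
is again independent of $q\neq0$ when $N<3D/4-1$. For $3D/4-1\leq N<D-2$,
\begin{equation}
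\Sigma=\text{const}+\frac{2k^d}{q^2}\sum_{n>D/2}n\,h_n\,h_{3D/2-2-n}+O(q^{-4}),
\end{equation}
and the coefficient is generically non-zero. So for quasi-topological
gravity the bound $N<3D/4-1$ is sharp in every even $D\geq8$.

Finally, take Gauss-Bonnet gravity with $k=1$, $Q=0$ and
$h=(D-2)(L^{-2}+x+\tilde\alpha x^2)$. Let $p_j$ be the sum of $x^{-j}$ over
the two vacua. Waring's formula gives
\begin{equation}
p_j=(-1)^j\sum_{n\leq j/2}\frac{j\,(j-n-1)!}{n!\,(j-2n)!}\,
(-\tilde\alpha)^nL^{2j-2n}.
\end{equation}
Then (\ref{vac}) becomes
\begin{equation}
\begin{aligned}
\sum_iS_i&=\frac{\Omega}{2G}\Big(p_d+\frac{2d\,\tilde\alpha}{d-1}\,p_{d-1}\Big)\\
&=\frac{(-1)^d\,\Omega}{2G}\sum_{n=0}^{\lfloor D/4\rfloor}
\frac{d(d+1)\,(d-n-1)!}{n!\,(d+1-2n)!}\,(-\tilde\alpha)^nL^{2d-2n}.
\end{aligned}
\end{equation}
Mass independence gives $\sum_i1/T_i=0$. The Euclidean actions
$I_i=M/T_i-S_i$ therefore add up to $-\sum_iS_i$. This proves the formula
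conjectured in equations (31) and (32) of \cite{ZL}.

\section{Conclusion and Discussion}
The mass independence of the entropy sum does not rely on having an explicit
metric. For algebraic thermodynamics it follows from the first law and the
reflection $r\to-r$, unless the entropy diverges fast enough at zero
temperature. This answers the questions raised in \cite{WXM} for the black
holes considered here. The sum reflects the background because it can be
evaluated at zero mass, where it is given by the vacua and any other
massless horizons. The term $4\pi GM^2$ appears in four dimensional flat
space because large black holes there are cold and have $S\propto M^2$. A
cosmological constant removes this cold limit.

Charge independence is more fragile. It fails in every four dimensional
(A)dS theory with $N\geq3$ and non-degenerate vacua, and the coefficient of
$Q^2$ determines the order of the theory.

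Our results for GQT gravity concern static black holes, and we have not
treated rotation beyond Einstein gravity. The sum includes horizons that
are non-perturbative in the couplings. It is thus a property of the given
polynomial Lagrangian, and it need not be preserved by perturbative field
redefinitions. We have also not determined whether the bound of
Section~\ref{sec:chargeD} is sharp when $U\neq0$.

\appendix
\section{Local solutions with a virtual horizon}\label{app:local}
Let $(r_h,y)$ solve (\ref{hor}) with $y\neq0$ and $F_{yy}\neq0$. We show that
(\ref{ode}) has holomorphic solutions near $r_h$ with $f(r_h)=0$ and
$f'(r_h)=-2y$.

Write $v$ for the argument $f'$ of $\mathcal T$, and fix
$Z_0\in\mathbb C$. For $w$ bounded and holomorphic on $|r-r_h|<\epsilon$,
define
\begin{equation}
\begin{gathered}
v=-2y+\int_{r_h}^rw,\qquad f=\int_{r_h}^rv,\qquad
Z=Z_0-\int_{r_h}^r\frac{\mathcal T_r}{f},\\
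\Phi[w]=\frac{Z+\mathcal T_f-\mathcal T_{vr}-v\,\mathcal T_{vf}}{\mathcal T_{vv}} .
\end{gathered}
\end{equation}
The value $w_0=\Phi[w](r_h)$ does not depend on $w$. Take $w$ in the unit
ball about $w_0$ in the supremum norm, with $\epsilon$ small. Then
$f/(r-r_h)$ and $\mathcal T_{vv}$ stay away from zero. Since $\mathcal T_r$
vanishes at $r_h$, the quotient $\mathcal T_r/(r-r_h)$ is bounded and
Lipschitz in $w$, uniformly in $\epsilon$. Hence $\|\Phi[w]-w_0\|$ and the
Lipschitz constant of $\Phi$ are both $O(\epsilon)$, and $\Phi$ has a fixed
point.

At the fixed point $Z=d\mathcal T_v/dr-\mathcal T_f$ and
$\mathcal T_r+fZ'=0$. The left hand side of (\ref{ode}) is therefore
constant, and at $r_h$ it equals $m$. The constant $Z_0$ corresponds to the
free value of $f''(r_h)$ familiar from the real case \cite{ECG}.

\section{The perturbative horizons of Einsteinian cubic gravity}\label{app:pert}
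Take $k=1$, $Q=c_2=0$ and $c_0=-\Lambda/3\neq0$. By (\ref{hor}), $s$ is a
critical value of $(F-m)/y$. To first order in $c_3$, at fixed $m$, it
therefore shifts by $\delta F/y=c_3(3B-r^2B^2)$. On the Einstein solution
$B=-(3c_0+r^{-2})/2$, so
\begin{equation}
\delta s=-c_3\Big(\frac94c_0^2r^2+6c_0+\frac{7}{4r^2}\Big).
\end{equation}
The three roots of $2c_0r^3+2r=m$ satisfy $\sum r^2=-2/c_0$ and
$\sum r^{-2}=4/m^2$. The sum over these three horizons alone is
\begin{equation}
\Sigma_{\rm pert}=\frac{12}{\Lambda}
+c_3\Big(\frac{9\Lambda}{2}-\frac{7}{m^2}\Big)+O(c_3^2),
\end{equation}
which depends on the mass. By (\ref{ecg}), the other nine horizons cancel
the correction exactly.

\end{document}
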